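\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Line Discrepancy and Generalized Caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(k,q)$ be the largest size of a set of points in the projective space $\PG(3,q)$
having at most $k$ points on every line. Averaging gives $M(k,q)\le k(q^2+1)$, and for
fixed $k$ the classical constructions reach about half of this. We prove that when $q$ is
even the averaging bound is asymptotically correct:
$$M(k,q)=\big(k+O(\sqrt{k\log k})\big)(q^2+1)$$
for all $2\le k\le q+1$, with an absolute implied constant.

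We deduce this from a two-sided statement. For the same $k$ and $q$, there is a set that
meets every line of $\PG(3,q)$ in $k+O(\sqrt{k\log k})$ points. The error does not depend
on $q$, and for $k\le q/2$ it is best possible apart from the factor $\sqrt{\log k}$. When
$q$ is large, our set is a union of $k$ elliptic quadrics with a common polar form. An
identity special to characteristic two prevents any line from meeting too many or too few
of them.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{cap} in $\PG(3,q)$, the three-dimensional projective space over $\F_q$, is a set
of points of which no three are collinear. Bose~\cite{Bose} and Qvist~\cite{Qvist} showed
that for $q>2$ the largest caps have $q^2+1$ points, the size of an elliptic quadric. How
much larger can the set be if each line is allowed $k$ points instead of two? We write
$$
M(k,q):=\max\{|S|\colon S\subseteq\PG(3,q),\ |S\cap L|\le k\text{ for every line }L\},
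$$
and we are mainly concerned with the case in which $k$ is a large constant and $q$ is
arbitrarily large.

The average line contains $|S|/(q^2+1)$ points of $S$, so
\begin{equation}\label{trivial.eq}
M(k,q)\le k(q^2+1).
\end{equation}
We call this the trivial bound. In the other direction, a union of $\lfloor k/2\rfloor$
elliptic quadrics has about $kq^2/2$ points. The missing factor of two has a simple
source. A line meets a quadric in one point on average, but almost always in zero or two,
and one must allow for a line that meets every one of the chosen quadrics twice. A random
set avoids this loss only when $k$ is much larger than $\log q$, because there are about
$q^4$ lines to control.

We show that for even $q$ the factor of two can be recovered, however large $q$ is
compared with $k$.

\subsection{Packing Results}

Sets with few points on each line have been studied as $(n,k)$-caps~\cite{Hill}, as
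$(k,1)$-sets~\cite{IV}, and as line-evasive sets~\cite{DL,FT}. Most of the recent work
seeks the correct power of $q$ in higher dimensions. In dimension three that power is
known, and the leading constant is the issue.

In the plane, Denniston~\cite{Denniston} found sets attaining the exact counting bound
whenever $q$ is even and $k$ divides $q$. Ball, Blokhuis, and Mazzocca~\cite{BBM} proved
that no nontrivial sets of this kind exist for odd $q$. In the integer grid of any fixed
dimension, the analogue of~\eqref{trivial.eq} is now known to be asymptotically sharp for
large constant $k$; see Ghosal, Goenka, Grebennikov, Keevash, Kwan, and
Pham~\cite{GGGKKP}. For $\PG(3,q)$, with $k$ large and fixed and $q\to\infty$, we know of
no earlier construction that reaches more than about half of~\eqref{trivial.eq}.

\begin{thm}\label{packing.thm}
There is an absolute constant $C$ such that, for every power of two $q$ and every integer
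$2\le k\le q+1$,
$$
\big(k-C\sqrt{k\log k}\big)(q^2+1)\le M(k,q)\le k(q^2+1).
$$
\end{thm}

Thus $M(k,q)\sim kq^2$ as $k\to\infty$, uniformly over even $q\ge k-1$. We obtain nothing
new for odd $q$.

\subsection{Connecting Packing to Discrepancy}

A set that nearly attains~\eqref{trivial.eq} has nearly $k$ points on most lines. We
arrange for this to happen on all of them. Define
$$
D(k,q):=\min_{S\subseteq\PG(3,q)}\ \max_L\ \big||S\cap L|-k\big|,
$$
where $L$ runs over the lines of $\PG(3,q)$.

\begin{thm}\label{discrepancy.thm}
Let $k$ be a positive integer.
\begin{enumerate}
\item There is an absolute constant $C_1$ such that $D(k,q)\le C_1\sqrt{k\log k}$
whenever $q$ is even and $2\le k\le q+1$.
\item For every prime power $q$ and every $k\le(q+1)/2$, we have $D(k,q)>\frac12\sqrt k$.
\end{enumerate}
\end{thm}

A random set gives $D(k,q)\ll\sqrt{k\log q}+\log q$. Part (i) says that in characteristic
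two the $\log q$ can be replaced by $\log k$. Intersecting with a plane gives the same
upper bound in $\PG(2,q)$.

\subsection{Blocking Results}

Erd\H os asked whether every finite projective plane contains a set that meets each line
in at least one and at most $c$ points, with $c$ absolute. Erd\H os, Silverman, and
Stein~\cite{ESS} obtained $c=O(\log q)$ for planes of order $q$. In $\PG(2,q)$ with $q$
odd, unions of conics also give a logarithmic bound~\cite{AL}, but boundedly many conics
do not suffice~\cite{Ughi}. Boros~\cite{Boros} gave a bound depending only on the odd
characteristic, and Ill\'es, Sz\H onyi, and Wettl~\cite{ISW} gave an absolute bound for
even $q$.

Theorem~\ref{discrepancy.thm}(i) is a strong three-dimensional form of the last result,
since the ratio of the largest to the smallest intersection can be brought as close to
$1$ as we like. The smallest case of our construction can be written down in full.

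\begin{thm}\label{six.thm}
Let $q$ be even, let $\delta\in\F_q$ have absolute trace $1$, and put
$N(x,y)=x^2+xy+\delta y^2$. Let $S$ be the union of the six quadrics
$$
H(x_1,x_2)=N(x_3,x_4)\qquad\text{and}\qquad N(x_1,x_2)=H(x_3,x_4),
$$
where $H(x,y)$ runs over $xy$, $xy+x^2$, and $xy+\delta y^2$. Then
$1\le|S\cap L|\le10$ for every line $L$ of $\PG(3,q)$.
\end{thm}

Our constructions add squares to a fixed quadratic form, with coefficients taken from an
additive subgroup, and read off the intersections with lines from a trace. This device is
Denniston's~\cite{Denniston}. In his pencil of conics the trace is an affine function of
the single parameter. We vary four coefficients, and the trace becomes a quadratic
function of them. The new point is that this quadratic function has large rank for every
line that is not tangent to all the quadrics.

Section~\ref{easy.sec} contains the bounds that hold for all $q$, including
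Theorem~\ref{discrepancy.thm}(ii). Theorems~\ref{six.thm} and~\ref{discrepancy.thm}(i)
are proved in Section~\ref{upper.sec}, and Theorem~\ref{packing.thm} is deduced in
Section~\ref{packing.sec}. We close with some open problems.

\section{Easy Bounds for $D(k,q)$}\label{easy.sec}

In this section $q$ is any prime power. The space $\PG(3,q)$ has $(q+1)(q^2+1)$ points
and $(q^2+1)(q^2+q+1)\le3q^4$ lines, and each line has $q+1$ points.

\begin{lem}\label{moments.lem}
Let $S\subseteq\PG(3,q)$, and let $X=|S\cap L|$ for a uniformly random line $L$. Then $X$
has mean $\mu=|S|/(q^2+1)$, and
$$
\Var X=\mu\Big(1-\frac{\mu}{q+1}\Big)\frac{q^2+q}{q^2+q+1}.
$$
\end{lem}

\begin{proof}
All points lie on equally many lines, and each pair of points lies on exactly one. The
first two moments of $X$ are therefore the same as if $L$ were a uniformly random set of
$q+1$ points. The formulas are those of the hypergeometric distribution.
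\end{proof}

The formula for the mean gives~\eqref{trivial.eq}. The variance gives our lower bound for
$D(k,q)$.

\begin{proof}[Proof of Theorem~\ref{discrepancy.thm}(ii)]
Suppose that $|X-k|\le\frac12\sqrt k$ for every line. Then $\Var X\le k/4$ and
$k/2\le\mu\le3k/2$. Since $q+1\ge2k$, Lemma~\ref{moments.lem} gives
$$
\Var X\ge\frac67\,\mu\Big(1-\frac{\mu}{2k}\Big)\ge\frac67\cdot\frac{3k}8>\frac k4,
$$
a contradiction.
\end{proof}

The next lemma is the usual random construction, as in~\cite{ESS}. We need it only when
$q$ is bounded by a power of $k$.

\begin{lem}\label{random.lem}
Let $1\le k\le q+1$ and $\Lambda=\log(12q^4)$. Then $D(k,q)\le2\sqrt{k\Lambda}+2\Lambda$.
\end{lem}

\begin{proof}
Place each point in $S$ independently with probability $k/(q+1)$, and put
$t=2\sqrt{k\Lambda}+2\Lambda$. Then $t^2\ge4k\Lambda+2t\Lambda$. Bernstein's
inequality~\cite[Chapter 2]{BLM} gives, for each line $L$,
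$$
\Pr\big[\,\big||S\cap L|-k\big|\ge t\,\big]
\le2\exp\Big(\frac{-t^2}{2k+2t/3}\Big)\le2e^{-\Lambda}=\frac1{6q^4}.
$$
The sum of these probabilities over all lines is at most $\frac12$.
\end{proof}

\section{Upper Bounds for $D(k,q)$}\label{upper.sec}

Section~\ref{notation.sec} introduces the quadrics and the identity on which everything
rests, and Section~\ref{basic.sec} applies the identity to six quadrics. In
Section~\ref{main.sec} we use it to build a large family of quadrics that every line
meets almost exactly once on average. Our set will be the union of $k$ random members of
this family. Sections~\ref{patterns.sec} and~\ref{overlaps.sec} supply the two facts that
let us analyze the sample without summing over all lines, and Section~\ref{full.sec}
assembles the proof.

\subsection{Quadrics and Notation}\label{notation.sec}

From now on $q=2^n$. Let $\Tr\colon\F_q\to\F_2$ be the trace, and put
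$\psi(x)=(-1)^{\Tr x}$. The equation $y^2+y=c$ has $1+\psi(c)$ solutions in $\F_q$. For
$a=(a_1,a_2,a_3,a_4)\in\F_q^4$, define
$$
Q_a(x):=x_1x_2+x_3x_4+a_1x_1^2+a_2x_2^2+a_3x_3^2+a_4x_4^2,
$$
and let $O_a\subseteq\PG(3,q)$ be the zero set of $Q_a$. We call $a$ \emph{elliptic} if
$\Tr(a_1a_2+a_3a_4)=1$.

Given vectors $u,v\in\F_q^4$, write $p_{ij}=u_iv_j+u_jv_i$. All the forms $Q_a$ have the
same polar form, namely the nondegenerate alternating form $B(u,v)=p_{12}+p_{34}$. Thus
\begin{equation}\label{restriction.eq}
Q_a(su+tv)=Q_a(u)s^2+B(u,v)st+Q_a(v)t^2.
\end{equation}
The line spanned by $u$ and $v$ is \emph{isotropic} if $B(u,v)=0$, and \emph{hyperbolic}
otherwise. For each hyperbolic line $L$ we fix a basis $u,v$ with $B(u,v)=1$ and set
$$
P_L(a):=Q_a(u)Q_a(v).
$$
The following description of the intersections is classical.

\begin{lem}\label{section.lem}
Let $a$ be elliptic and let $L$ be a line.
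\begin{enumerate}
\item If $L$ is isotropic, then $|O_a\cap L|=1$.
\item If $L$ is hyperbolic, then $|O_a\cap L|=1+\psi(P_L(a))$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\alpha=Q_a(u)$ and $\beta=Q_a(v)$. In case (i), the form~\eqref{restriction.eq} is
$(\sqrt\alpha\,s+\sqrt\beta\,t)^2$, which has exactly one projective zero unless
$\alpha=\beta=0$. By Arf's theorem~\cite{Arf}, the quantity
$$\Tr\big(Q_a(e_1)Q_a(f_1)+Q_a(e_2)Q_a(f_2)\big)$$
is the same for all symplectic bases $e_1,f_1,e_2,f_2$ of $B$. The standard basis shows
that it equals $1$. If $\alpha=\beta=0$, then extending $e_1=u$, $e_2=v$ to a symplectic
basis would give the value $0$. This proves (i).

In case (ii) the form is $\alpha s^2+st+\beta t^2$. If $\alpha=0$, it has two projective
zeros, as claimed. Otherwise every zero has $t\ne0$, and the substitution $y=\alpha s/t$
turns the equation into $y^2+y=\alpha\beta$.
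\end{proof}

We now expand $P_L$ as a polynomial in $a$. For $i<j$, the coefficient of $a_ia_j$ is
$u_i^2v_j^2+u_j^2v_i^2=p_{ij}^2$. Therefore
\begin{equation}\label{expansion.eq}
P_L(a)=c+\sum_{i=1}^4(c_ia_i+c_i'a_i^2)+\sum_{i<j}p_{ij}^2\,a_ia_j
\end{equation}
for some $c,c_i,c_i'\in\F_q$ depending on $L$. Each map $a_i\mapsto c_ia_i+c_i'a_i^2$ is
$\F_2$-linear. We have no control over the individual coefficients, but squaring
$B(u,v)=1$ gives
\begin{equation}\label{key.eq}
p_{12}^2+p_{34}^2=1
\end{equation}
for every hyperbolic line.

\subsection{The Basic Construction}\label{basic.sec}

A parity argument already extracts something from~\eqref{key.eq}.

\begin{proof}[Proof of Theorem~\ref{six.thm}]
Put $R=\{0,1\}\times\{0,\delta\}$, and consider the two subsets
$$A_1=R\times\{(1,\delta)\}\qquad\text{and}\qquad A_2=\{(1,\delta)\}\times R$$
of $\F_q^4$. They share only the vector $(1,\delta,1,\delta)$. Their symmetric difference
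$A$ consists of six elliptic vectors, and $S=\bigcup_{a\in A}O_a$. By
Lemma~\ref{section.lem}(i), an isotropic line contains between $1$ and $6$ points of $S$.

Let $L$ be hyperbolic, and sum~\eqref{expansion.eq} over $A_1$. A term that does not
involve both $a_1$ and $a_2$ takes each of its values an even number of times, so the sum
is $\delta p_{12}^2$. Likewise the sum over $A_2$ is $\delta p_{34}^2$. By~\eqref{key.eq},
$$\sum_{a\in A}P_L(a)=\delta.$$
Hence an odd number of the six values $P_L(a)$ have trace $1$, and so an odd number have
trace $0$. By Lemma~\ref{section.lem}(ii), the line $L$ meets one, three, or five of the
quadrics in two points each, and misses the others.
\end{proof}

Two of these quadrics meet inside a plane, since $Q_a+Q_b$ is the square of a linear
form. They therefore have at most $q+1$ common points. It follows that
$M(10,q)\ge6(q^2+1)-15(q+1)$, whereas five quadrics supply only about $5q^2$ points.

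\subsection{The Main Estimate}\label{main.sec}

We replace $\{0,1\}$ and $\{0,\delta\}$ by larger subgroups. Fix an integer
$1\le d\le n$ and an element $\theta$ with $\F_q=\F_2(\theta)$. The powers
$1,\theta,\dots,\theta^{d-1}$ are linearly independent over $\F_2$, so there is a
$\gamma\in\F_q$ with
$$
\Tr(\gamma\theta^i)=0\quad(0\le i\le d-2),\qquad\Tr(\gamma\theta^{d-1})=1.
$$
Let $U$ be the $\F_2$-span of $1,\theta,\dots,\theta^{d-1}$, and let $V=\gamma U$. The
matrix $\big(\Tr(\gamma\theta^{i+j})\big)_{0\le i,j<d}$ has ones on its antidiagonal and
zeros above it. Consequently the pairing $\Tr(xy)$ on $U\times V$ has rank $d$. Define
$$
\Omega:=U\times V\times U\times V,\qquad E:=\{a\in\Omega\colon a\text{ is elliptic}\}.
$$
Nondegeneracy gives $\sum_{x\in U,\,y\in V}\psi(xy)=2^d$, whence
\begin{equation}\label{density.eq}
|E|=\sum_{a\in\Omega}\frac{1-\psi(a_1a_2+a_3a_4)}2=\frac{2^{4d}-2^{2d}}2\ge\frac38|\Omega|.
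\end{equation}

\begin{prop}\label{bias.prop}
For every hyperbolic line $L$,
$$
\bigg|\frac1{|E|}\sum_{a\in E}\psi(P_L(a))\bigg|\le3\cdot2^{-d/2}.
$$
\end{prop}

\begin{proof}
The sum over $E$ equals $\frac12(T_0-T_1)$, where
$$
T_\varepsilon:=\sum_{a\in\Omega}\psi\big(P_L(a)+\varepsilon(a_1a_2+a_3a_4)\big)
\qquad(\varepsilon\in\F_2).
$$
In view of~\eqref{density.eq}, it is enough to prove that $|T_\varepsilon|\le2^{7d/2}$.

In the argument of $\psi$, the coefficients of $a_1a_2$ and $a_3a_4$ are
$\lambda=p_{12}^2+\varepsilon$ and $\lambda'=p_{34}^2+\varepsilon$. By~\eqref{key.eq} we
have $\lambda+\lambda'=1$. The two pairings $\Tr(\lambda xy)$ and $\Tr(\lambda'xy)$ on
$U\times V$ therefore add up to a pairing of rank $d$, and so one of them has rank
$r\ge d/2$. The two cases are symmetric, and we suppose that it is the first.

Fix $a_3$ and $a_4$. By~\eqref{expansion.eq}, the trace of the argument of $\psi$ has the
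form
$$f(a_1)+g(a_2)+\Tr(\lambda a_1a_2),$$
where $f\colon U\to\F_2$ is linear and does not depend on $a_2$. The sum over $a_1\in U$
vanishes unless the functional $x\mapsto\Tr(\lambda xa_2)$ on $U$ equals $f$, in which
case it has absolute value $2^d$. This happens for at most $2^{d-r}$ elements $a_2\in V$.
Summing over the $2^{2d}$ choices of $a_3$ and $a_4$, we obtain
$|T_\varepsilon|\le2^{4d-r}\le2^{7d/2}$.
\end{proof}

\subsection{Counting Intersection Patterns}\label{patterns.sec}

Proposition~\ref{bias.prop} would hold for any subspaces $U$ and $V$ in duality. We took
them to be spanned by geometric progressions so that their products would span small
spaces. As a result, the family $E$ can distinguish only a few kinds of line.

\begin{lem}\label{patterns.lem}
As $L$ runs over the hyperbolic lines, at most $2^{16d-5}$ different functions
$a\mapsto\psi(P_L(a))$ on $\Omega$ occur.
\end{lem}

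\begin{proof}
Take traces in~\eqref{expansion.eq}. There are two possibilities for $\Tr c$, and at most
$2^d$ for each of the four linear functionals $a_i\mapsto\Tr(c_ia_i+c_i'a_i^2)$. Let $W$
be the $\F_2$-span of $1,\theta,\dots,\theta^{2d-2}$. For each pair $i<j$, all the
products $a_ia_j$ lie in a single one of the spaces $W$, $\gamma W$, $\gamma^2W$. The
function $\Tr(p_{ij}^2a_ia_j)$ is determined by a linear functional on that space, so
there are at most $2^{2d-1}$ possibilities for it. The total is at most
$2^{1+4d+6(2d-1)}=2^{16d-5}$.
\end{proof}

\subsection{The Overlap Problem}\label{overlaps.sec}

Lemma~\ref{section.lem} counts the points of a union of quadrics with multiplicity. To
pass to the union itself, we must know that no line runs through many points where two
quadrics cross. Lines depend on four parameters, so five crossings should be too many.
The next lemma confirms this. Let $K$ be an algebraic closure of $\F_2$, and regard every
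$\F_{2^n}$ as a subfield of $K$.

\begin{lem}\label{overlap.lem}
There is a nonzero polynomial $F$ over $K$ in $40$ variables, independent of $q$, with
the following property. Let $a^{(1)},b^{(1)},\dots,a^{(5)},b^{(5)}\in\F_q^4$. If some
line meets all five sets $O_{a^{(i)}}\cap O_{b^{(i)}}$, then
$$F\big(a^{(1)},b^{(1)},\dots,a^{(5)},b^{(5)}\big)=0.$$
\end{lem}

\begin{proof}
We work over $K$, defining $Q_a$ for $a\in K^4$ by the same formula. Let $G$ be the
four-dimensional Grassmannian of lines in projective $3$-space. For $L\in G$, the forms
$Q_a$ and $Q_b$ have a common zero on $L$ exactly when the resultant of their
restrictions to $L$ vanishes.

For fixed $L$, this resultant is not the zero polynomial in $(a,b)$. Indeed, for each
vector $x\ne0$, the value $Q_a(x)$ is a nonconstant affine function of $a$. We may
therefore choose $a$ so that $Q_a$ does not vanish identically on $L$, and then choose
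$b$ so that $Q_b$ is nonzero at the one or two zeros of $Q_a$ on $L$. Thus the pairs
$(a,b)\in K^8$ with a common zero on $L$ form a closed set of dimension at most $7$.

Let $Z\subseteq G\times K^{40}$ be the closed set on which each of the five pairs of
forms has a common zero on $L$. Every fiber of $Z$ over $G$ has dimension at most $35$,
so $\dim Z\le39$. The projection of $Z$ to $K^{40}$ is therefore not Zariski dense. We
take $F$ to be any nonzero polynomial vanishing on it.
\end{proof}

Fix such an $F$ once and for all, and let $m\ge1$ be an upper bound for its degree. Then
$C_0:=4\cdot3^{10}m$ is an absolute constant.

\subsection{The Full Construction}\label{full.sec}

We can now treat the range in which random point sets fail.

\begin{prop}\label{full.prop}
Let $k\ge2$, and let $d$ be the least integer with $2^d\ge C_0k^{10}$. If $q$ is a power
of two with $q\ge C_0k^{10}$, then some union $S$ of $k$ elliptic quadrics satisfies
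$$\big||S\cap L|-k\big|\le5\sqrt{kd}+17$$
for every line $L$.
\end{prop}

\begin{proof}
The hypothesis gives $d\le n$, so the family $E$ of Section~\ref{main.sec} is defined.
Choose $a^{(1)},\dots,a^{(k)}$ independently and uniformly from $E$. Write
$O_j=O_{a^{(j)}}$, and put
$$S=\bigcup_{j=1}^kO_j,\qquad\nu(L)=\sum_{j=1}^k|O_j\cap L|.$$

We first estimate $\nu(L)$. By Lemma~\ref{section.lem}, we have $\nu(L)=k$ when $L$ is
isotropic, and
$$\nu(L)-k=\sum_{j=1}^k\psi\big(P_L(a^{(j)})\big)$$
when $L$ is hyperbolic. This is a sum of $k$ independent signs. By
Proposition~\ref{bias.prop}, its expectation has absolute value at most
$3k2^{-d/2}\le1$. By Hoeffding's inequality~\cite[Chapter 2]{BLM}, it differs from its
expectation by more than $t$ with probability at most $2e^{-t^2/(2k)}$. Take
$t=5\sqrt{kd}$. Lines that define the same function $\psi(P_L(\cdot))$ on $\Omega$ give
the same sum. Hence, by Lemma~\ref{patterns.lem}, the inequality
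\begin{equation}\label{multiset.eq}
|\nu(L)-k|\le5\sqrt{kd}+1
\end{equation}
holds for all lines simultaneously, except with probability at most
$$2^{16d-5}\cdot2e^{-25d/2}<\tfrac1{16}.$$

Next we consider the overlaps. The Schwartz--Zippel lemma~\cite{Schwartz} states that a
nonzero polynomial of degree at most $m$ vanishes with probability at most $m/s$ when its
variables are drawn independently and uniformly from sets of size $s$. Thus $F$ vanishes
at a uniformly random point of $\Omega^{10}$ with probability at most $m2^{-d}$.
By~\eqref{density.eq}, it vanishes at a uniformly random point of $E^{10}$ with
probability at most $3^{10}m2^{-d}$. It follows that
\begin{equation}\label{generic.eq}
F\big(a^{(j_1)},\dots,a^{(j_{10})}\big)\ne0
\quad\text{for all distinct indices }j_1,\dots,j_{10},
\end{equation}
except with probability at most $k^{10}3^{10}m2^{-d}\le\frac14$.

Fix a choice for which both~\eqref{multiset.eq} and~\eqref{generic.eq} hold, and let $L$
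be any line. Form a graph on $\{1,\dots,k\}$ by joining distinct indices $i$ and $j$ when
$L$ meets $O_i\cap O_j$. By~\eqref{generic.eq} and Lemma~\ref{overlap.lem}, this graph
does not contain five disjoint edges. Deleting the vertices of a maximal matching removes
at most eight indices and leaves no edges. The remaining sets $O_j\cap L$ are pairwise
disjoint, and each deleted one has at most two points. Therefore
$$\nu(L)-16\le|S\cap L|\le\nu(L),$$
and the proposition follows from~\eqref{multiset.eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{discrepancy.thm}(i)]
If $q\ge C_0k^{10}$, apply Proposition~\ref{full.prop}, in which
$d\le\log_2(2C_0k^{10})\ll\log k$. If $q<C_0k^{10}$, apply Lemma~\ref{random.lem}, in
which $\Lambda\ll\log k\le k$. In both cases $D(k,q)\ll\sqrt{k\log k}$, with an absolute
constant.
\end{proof}

\section{Lower Bounds for $M(k,q)$ Arising from $D(k,q)$}\label{packing.sec}

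To obtain a generalized cap, we aim slightly below $k$.

\begin{proof}[Proof of Theorem~\ref{packing.thm}]
The upper bound is~\eqref{trivial.eq}. For the lower bound we take $C=2C_1+2$, noting
that $\sqrt{k\log k}\ge1$. Put $w=C_1\sqrt{k\log k}$ and $j=\lfloor k-w\rfloor$. If
$j<2$, then $k<w+2\le C\sqrt{k\log k}$, and the asserted bound is negative.

Otherwise Theorem~\ref{discrepancy.thm}(i) gives $D(j,q)\le w$. There is thus a set $S$
with
$$k-2w-1\le j-w\le|S\cap L|\le j+w\le k$$
for every line $L$. By Lemma~\ref{moments.lem},
$$|S|\ge(k-2w-1)(q^2+1)\ge\big(k-C\sqrt{k\log k}\big)(q^2+1).\qedhere$$
\end{proof}

Evasive sets are usually studied in affine space, where the answer is the same.

\begin{cor}\label{affine.cor}
Let $q$ be even and $2\le k\le q$. The largest subset of $\F_q^3$ with at most $k$ points
on each affine line has $\big(k+O(\sqrt{k\log k})\big)q^2$ elements.
\end{cor}

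\begin{proof}
A parallel class partitions $\F_q^3$ into $q^2$ lines, which gives the upper bound
$kq^2$. For the lower bound we may assume that $k$ is large. Delete a plane from
$\PG(3,q)$ and from the set $S$ of the preceding proof. Each affine line loses at most
one point of $S$, so at least $(k-2w-2)q^2$ points remain.
\end{proof}

\section{Some Open Questions}

\subsection{The Error Terms}

For even $q$ and $k\le q/2$, Theorem~\ref{discrepancy.thm} leaves a gap of
$\sqrt{\log k}$. When $q$ is large, this factor comes only from sampling the family $E$
at random. Is there a better choice of $k$ quadrics, giving $D(k,q)\ll\sqrt k$?

Less is known about the second-order term of $M(k,q)$. Counting along the lines through
one point of the set gives $M(k,q)\le1+(k-1)(q^2+q+1)$. For fixed $k$ and large even $q$,
the deficiency $k-M(k,q)/q^2$ therefore lies between $1-o(1)$ and $O(\sqrt{k\log k})$.
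Theorem~\ref{discrepancy.thm}(ii) does not rule out a bounded deficiency, since the
variance could be carried by a few lines that miss the set altogether. This is what
happens for Denniston's arcs in the plane.

\subsection{Other Fields and Dimensions}

For odd $q$, the number of points that a line shares with a quadric is governed by the
quadratic character of a discriminant. We know of no multiplicative relation among these
discriminants that could play the part of~\eqref{key.eq}. Is $M(k,q)\sim kq^2$ as
$k\to\infty$, uniformly in $q\ge k$, when $q$ is a power of $3$? What happens when $q$ is
prime?

The proof of Proposition~\ref{bias.prop} does not depend in an essential way on having
four variables, but Lemma~\ref{section.lem}(i) does: every quadric in $\PG(r,q)$ with
$r\ge4$ contains lines. An analogue of Theorem~\ref{packing.thm} in $\PG(4,q)$, with
about $kq^3$ points, would need a different supply of hypersurfaces, even in
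characteristic two.

\end{document}
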